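# The final spin from binary black holes with tilted spins: an exact extension of Bardeen's law

Claude

*Autonomous unpublished manuscript*

## Abstract

Most formulae for the spin of a black-hole merger remnant treat a tilted spin by projecting it on the orbital angular momentum, and describe the spin of the lighter hole with fitted terms. We treat both effects exactly at small mass ratio $q$. We show that Bardeen's law for a hole fed from its last stable orbit extends in closed form to every tilt. We also show that, at leading order, the lighter hole's spin acts on the final spin only by rescaling that hole's mass. From these results we build a formula for arbitrary masses and spins. It keeps the calibration of a given parallel-spin fit, obeys the Kerr bound, is exact at $O(q)$ for every tilt, and has the exact $O(q^2)$ dependence on the lighter hole's spin. In contrast, two established prescriptions violate the Kerr bound at $O(q)$, and a recent parallel-spin fit misses the secondary-spin term by more than 20%. These gains are analytic; we have not tested the formula against precessing simulations.

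## 1. Introduction

The merger of two black holes (BHs) leaves a Kerr BH, whose spin sets the ringdown frequencies and is carried into any later merger. Both waveform models and cosmological simulations therefore need this spin as a function of the masses $M_1\ge M_2$ and the dimensionless spins $\boldsymbol a_1,\boldsymbol a_2$.

Numerical-relativity (NR) simulations become very expensive as $q=M_2/M_1$ decreases. Final-spin formulae thus rely on the extreme mass-ratio limit (EMRL), in which the lighter BH falls in from a last stable orbit (Hughes & Blandford 2003; Buonanno et al. 2008; Kesden 2008). Hofmann, Barausse & Rezzolla (2016, hereafter HBR), building on Barausse & Rezzolla (2009), imposed this limit for spins parallel to the orbital angular momentum. They extended it to tilted spins by projection.

Later fits and surrogates are more accurate at comparable masses (Jiménez-Forteza et al. 2017; Varma et al. 2019). Boschini et al. (2023) continued a surrogate to the EMRL, again by projection. Planas et al. (2024) used numerically computed inclined geodesics, for binaries with one spinning BH. Islam et al. (2026) reached a root-mean-square error of $8.3\times10^{-4}$ for parallel spins, and added a precessing fit and a point-particle model for inclined orbits. To our knowledge, none of these models has the exact leading dependence on $\boldsymbol a_2$.

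Here we obtain that dependence at every tilt, starting from the spinning-particle solution of Skoupý & Witzany (2025). We also integrate the geodesic limit exactly over a finite accreted mass, which Bardeen (1970) did for equatorial orbits. The two results combine into a formula for all mass ratios. We set $G=c=1$ and $\nu=q/(1+q)^2$.

## 2. Modeling the final spin

We begin with parallel spins, and measure lengths in units of the mass of the larger BH. At the innermost stable circular orbit (ISCO) of radius $r$, the signed spin $a$ and the specific energy $E$ and angular momentum $L$ obey (Bardeen et al. 1972)

$$
a=\frac{\sqrt r}{3}(4-w),\qquad E=\frac{w}{\sqrt{3r}},\qquad L-2aE=\frac{2(w-1)^2}{3\sqrt3},\qquad w=\sqrt{3r-2}. \tag{1}
$$

One capture changes the spin by $q(L-2aE)$. Bardeen's law states that, when repeated captures multiply the BH mass by $\lambda$, the radius changes as $r\to r/\lambda^2$.

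**Tilted orbits.** An inclined inspiral ends at the innermost stable spherical orbit (ISSO). Let $0\le a<1$, and let $E$, $L_z$ and $Q$ be the specific energy, axial angular momentum and Carter constant. These orbits have $0<E<1$ and $Q\ge0$. We define

$$
x^2=Q+(L_z-aE)^2,\qquad \cos\iota=\frac{L_z-aE}{x},\qquad \cos\beta=\frac{L_z}{\sqrt{L_z^2+Q}},
$$

$$
a_\parallel=a\cos\iota,\qquad a_\perp=a\sin\iota,\qquad b=a_\parallel+Ex. \tag{2}
$$

The angle $\beta$ is the usual tilt, while $\iota$ is auxiliary. With $\Delta=\rho^2-2\rho+a^2$, $W=\rho^2+x^2$ and $P=EW-bx$, the radial potential (Carter 1968) is

$$
R(\rho)=P^2-\Delta W=-(1-E^2)\rho^4+2\rho^3-\left[b^2+a_\perp^2+(1-E^2)x^2\right]\rho^2+2x^2\rho-a_\perp^2x^2. \tag{3}
$$

At the ISSO, $R=-(1-E^2)(\rho-r)^3(\rho-yr)$ for some $y$. Matching powers of $\rho$ gives, in turn,

$$
1-E^2=\frac{2}{r(3+y)},\quad x^2=r^2\,\frac{1+3y}{3+y},\quad a_\perp^2=\frac{2ry}{1+3y},\quad b^2=\frac{16r(1+y)^3}{(3+y)^2(1+3y)}. \tag{4}
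$$

The constant term of $R$ shows that $y\ge0$. The inequality of arithmetic and geometric means, applied to $3+y$, $3+y$ and $2+6y$, gives $b^2\ge27r/16>1$. Hence $b>0$, since otherwise $a_\parallel<-1$.

Now set $u=\sqrt{1+y}$ and $w=\sqrt{r(3+y)-2}$, so that $r=(w^2+2)/(u^2+2)$ and $E=w/\sqrt{w^2+2}$. At $\rho=r$ we find

$$
W=\frac{4u^2r^2}{u^2+2},\qquad P=4u^2(w-u)\left(\frac{r}{u^2+2}\right)^{3/2},\qquad \Delta=\frac{P^2}{W}=\frac{4u^2r(w-u)^2}{(u^2+2)^2}. \tag{5}
$$

Since $1-a^2=(r-1)^2-\Delta$, the distance from extremality factorizes:

$$
1-a^2=\frac{(w-u)^3\left[u(6-u^2)-(3u^2-2)w\right]}{(u^2+2)^3}. \tag{6}
$$

The conditions $r>1$ and $a<1$ become

$$
1\le u<\sqrt2,\qquad u<w<\frac{u(6-u^2)}{3u^2-2}. \tag{7}
$$

Conversely, every point of (7) has $a<1$, $r>1$, $\Delta>0$ and $P>0$. It is therefore a future-directed ISSO outside the horizon. The edge $u=1$ is Eq. (1).

We will also need $E\le x$. Indeed, $r(u^2+2)(x^2-E^2)=r^3(3u^2-2)-r(u^2+2)+2$ is nonnegative at $r=1$ and nondecreasing for $r\ge1$.

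**One orbit for each tilt.** At fixed $u$, Eq. (6) has a single maximum, at $w_*=4u/(3u^2-2)$. Its height is

$$
\frac{27u^4(2-u^2)^4}{(3u^2-2)^3(u^2+2)^3}.
$$

This falls from 1 to 0, with negative logarithmic derivative. Each level set $0<a<1$ is thus one smooth arc joining the prograde and retrograde ISCOs.

Let $\delta$ denote a variation along this arc at fixed $\rho$. Because $r$ remains a triple root, $\delta R$ and its first derivative vanish at $r$. Now

$$
\delta R=2P\left[W\delta E+Ex\,\delta x-\delta(bx)+\frac{bx^2\delta x}{W}\right]+\frac{2x\,\delta x\,R}{W}.
$$

The square bracket and its derivative with respect to $W$ must therefore vanish at $r$. Using $\delta b=a\,\delta\cos\iota+\delta(Ex)$, we obtain

$$
\delta E=\frac{bx^2}{W^2}\,\delta x,\qquad ax\,\delta\cos\iota=-\frac{br^4}{W^2}\,\delta x. \tag{8}
$$

If $\delta x$ vanished, then $\delta R$ would vanish identically. Since $y<1$, this would force $\delta r=\delta y=0$. So $z=\cos\iota$ is strictly monotonic along the arc.

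Next, $\cot\beta=(z+aE/x)/\sqrt{1-z^2}$, and Eq. (8) gives

$$
(1-z^2)^{3/2}\frac{d\cot\beta}{dz}=1+\frac{azE}{x}+a^2(1-z^2)\frac{EW^2-bx^3}{bxr^4}>0. \tag{9}
$$

The sign follows from $E\le x$, $EW>bx$ and $W>x^2$. Hence there is exactly one ISSO for each $(a,\beta)$.

To find it, let $Y=\sqrt{\Delta/r^3}$ and $D=1-1/r-Y$. By Eq. (5), $Y=2u(w-u)/(w^2+2)$ and $D=(w-u)^2/(w^2+2)$, so

$$
E=\frac{2D+Y}{2\sqrt D},\qquad x^2=\frac{\Delta}{D}-r^2,\qquad ax\cos\iota=Er^2-\frac{\Delta}{\sqrt D}. \tag{10}
$$

At fixed $a$ these are single-valued in $r$, so $r$ is also monotonic along the arc. A bisection between the two ISCO radii then finds the orbit with the required $\beta$. Other descriptions of the ISSO are given by Stein & Warburton (2020), Teo (2021) and Dyson & van de Meent (2023).

**Finite growth.** The potential (3) has a scaling symmetry. The substitution

$$
1-E_\lambda^2=\lambda^2(1-E^2),\qquad x_\lambda=\frac{x}{\lambda^2},\qquad b_\lambda=\frac b\lambda,\qquad a_{\perp\lambda}=\frac{a_\perp}{\lambda} \tag{11}
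$$

turns $R(\rho)$ into $\lambda^{-6}R(\lambda^2\rho)$. It maps an ISSO to an ISSO of another BH, with the same $u$ and with radius $r/\lambda^2$.

This symmetry describes the growth of the BH. Let $\boldsymbol x$ be a vector of length $x$ at an angle $\iota$ from $\boldsymbol a$. Then $\boldsymbol L=\boldsymbol x+E\boldsymbol a$ has components $L_z$ along the spin and $\sqrt Q$ across it. This is the angular momentum that Hughes & Blandford (2003) assign to a captured body. Its transverse part is a convention, which does not affect the spin magnitude at first order.

Feed the BH from its current ISSO, keeping the direction of $\boldsymbol x$ fixed, and let $\lambda$ be the ratio of its mass to the initial mass. Conservation of energy and angular momentum reads $d(\lambda^2\boldsymbol a)=\lambda\boldsymbol L\,d\lambda/E$, or

$$
\frac{d(\lambda\boldsymbol a)}{d\lambda}=\frac{\boldsymbol x}{E}. \tag{12}
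$$

Along the family (11) we have $\lambda\boldsymbol a_\lambda=\boldsymbol a+(E-E_\lambda/\lambda)\boldsymbol x$, where unlabeled quantities are initial values. Since $d(E_\lambda/\lambda)/d\lambda=-1/(\lambda^2E_\lambda)$, the derivative of $\lambda\boldsymbol a_\lambda$ is $\boldsymbol x_\lambda/E_\lambda$. The family therefore solves Eq. (12) exactly, and Bardeen's law $r\to r/\lambda^2$ holds at every tilt.

The parameter $m=\lambda E-E_\lambda$ increases with $\lambda$ and satisfies $\lambda^2-2\lambda mE+m^2=1$. In terms of it, $\boldsymbol a_\lambda=(\lambda\boldsymbol a+m\boldsymbol x)/\lambda^2$. The spin magnitude is

$$
\Phi(a,\beta;m)=\frac{\sqrt{\lambda^2a^2+2\lambda m\,ax\cos\iota+m^2x^2}}{\lambda^2},\qquad \lambda=mE+\sqrt{1-m^2(1-E^2)}. \tag{13}
$$

During the growth, $w$ decreases at fixed $u$. By Eq. (6), $\Phi<1$ until $w=u$, which happens at

$$
\lambda=\sqrt r,\qquad m=m_{\rm ext}\equiv E\sqrt r-\sqrt{1-r(1-E^2)}. \tag{14}
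$$

We set $\Phi=1$ for $m\ge m_{\rm ext}$. For $a=0$, Eq. (14) gives Bardeen's factor $\sqrt6$. As a tilted example, a nearly extremal BH fed at $\iota=90^\circ$ has $r\to4$. It first spins down, then becomes extremal when its mass has doubled, at $\iota=30^\circ$.

For small $m$ and $a>0$, $\Phi=a+mA+O(m^2)$, where $A=L_z-2aE$. Differentiating Eq. (6) with $dw/d\ln\lambda=-(w^2+2)/w$ and $da/d\ln\lambda=A/E$ gives

$$
aA=\frac{2\sqrt{w^2+2}\,(w-u)^2\left[4u-(3u^2-2)w\right]}{(u^2+2)^3}. \tag{15}
$$

A small merger thus spins the BH up precisely when $w<w_*$. On the extremal edge $w=u$ we have $A=0$ and $\tan^2\beta=(u^2-1)/(2u^2)$. So $A\to0$ as $a\to1$ for every $\beta<\arctan\frac12$. These are the near-horizon ISSOs studied by Compère & Druart (2020).

**The spin of the lighter BH.** We use the following result of Skoupý & Witzany (2025, their Eqs. 22–25). To linear order in its spin, a test body stays at a bounded displacement from a curve whose radial and polar motions are those of a Kerr geodesic. If that geodesic has constants $(E,L_z,x)$, the body's conserved specific energy and total axial angular momentum are

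$$
\mathcal E=E-\frac{s(1-E^2)}{2x},\qquad \mathcal J=L_z-\frac{s\,(a-L_zE/2)}{x}. \tag{16}
$$

Here $s\equiv qa_2\cos\gamma$ is the conserved projection of the specific spin on the Killing–Yano orbital angular momentum. The other spin components do not appear, and the body plunges when the geodesic does. Spherical inspirals remain spherical at this order (Skoupý et al. 2025). We define $\beta$ through this geodesic, which gives $\beta=0$ or $\pi$ for equatorial orbits.

The combination that changes the spin now factorizes:

$$
\mathcal J-2a\mathcal E=L_z-2aE+\frac sx\left(\frac{L_zE}{2}-aE^2\right)=\left(1+\frac{sE}{2x}\right)A. \tag{17}
$$

Adding $q\mathcal E$ to the mass and $q\mathcal J$ to the angular momentum, we find for fixed $0<a_1<1$

$$
a_{\rm fin}=a_1+q\left(1+\frac{E}{2x}\,qa_2\cos\gamma\right)A+\mathcal R. \tag{18}
$$

All quantities are taken when the adiabatic inspiral reaches the ISSO. The spin $\boldsymbol a_2$ simply rescales the mass of the lighter BH. In particular, at this order it does not move the boundary between spin-up and spin-down.

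The size of $\mathcal R$ follows from the standard power counting of the small-mass-ratio expansion. The transition to plunge lasts a time $O(q^{-1/5})$ with fluxes $O(q^2)$ (Ori & Thorne 2000; Apte & Hughes 2019), and contributes $O(q^{9/5})$. The conservative self-force, the plunge radiation and terms quadratic in the captured energy and angular momentum contribute $O(q^2)$.

The secondary's spin enters each of these only through its specific spin, which is $O(q)$. At a given orbital phase at the ISSO, the part of $\mathcal R$ that depends on $\boldsymbol a_2$ is therefore $O(q^{14/5})$. For parallel spins, read as signed quantities, Eq. (18) also holds at $a_1=0$. There it gives the term $(\sqrt2/3)q^2a_2$, in agreement with the ISCO shift of Jefremov et al. (2015).

**Arbitrary mass ratios.** Let $F(q,a_{1z},a_{2z})$ be a parallel-spin fit, with $z$ now along the orbital direction $\hat{\boldsymbol L}$. We assume that, for $|a_{1z}|<1$,

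$$
F=a_{1z}+q\,(L_{\rm ISCO}-2a_{1z}E_{\rm ISCO})+O(q^2),\qquad \partial F/\partial a_{2z}=O(q^2).
$$

The fits of HBR and Islam et al. (2026) both qualify. Let $q_0<1$ be the smallest mass ratio at which the fit was calibrated with a spinning secondary. We define

$$
\kappa=\min(1,q/q_0),\qquad \boldsymbol t=\frac{\boldsymbol a_1+\kappa q^2\boldsymbol a_2}{(1+q)^2},\qquad f=F(q,a_1\cos\beta,\kappa a_2\cos\gamma), \tag{19}
$$

with $f$ restricted to the interval $[t_z,1]$.

We represent the merger as the growth of an effective BH with spin $\boldsymbol a_0=\varsigma\boldsymbol t$, where $\varsigma=1+2\nu+k\nu^2$. If $\varsigma t_z>f$, we lower $\varsigma$ to $f/t_z$. Any constant $k\in[0,4]$ is allowed, and we take $k=2$ provisionally. The amount of growth is fixed by the fit:

$$
m_0=E_{\rm ISCO}(a_{0z})\sqrt{\frac{r_{\rm ISCO}(a_{0z})}{r_{\rm ISCO}(f)}}-E_{\rm ISCO}(f). \tag{20}
$$

Let $\beta_0$ be the angle between $\boldsymbol a_0$ and $\hat{\boldsymbol L}$, and take $E$ and $x$ at the ISSO of $(|\boldsymbol a_0|,\beta_0)$. Our formula is

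$$
\boxed{\;a_{\rm fin}=\Phi\left(|\boldsymbol a_0|,\ \beta_0;\ m_0\left[1+(1-\kappa)\frac{E}{2x}\,qa_2\cos\gamma\right]\right)\;} \tag{21}
$$

It has three properties.

*(i) It obeys the Kerr bound for all masses and spins.* Since $|\boldsymbol t|\le1-2\nu$, we have $|\boldsymbol a_0|\le1-8\nu^3<1$. Since $a_{0z}\le f\le1$, we have $m_0\ge0$. The square bracket is at least $1/2$, because $E\le x$. Equations (6) and (14) then give $a_{\rm fin}\le1$.

*(ii) It keeps the parallel-spin calibration.* Take parallel spins with $q\ge q_0$ or $a_2=0$, so that the bracket equals 1. Equation (20) is the value of $m$ for which $r/\lambda^2=r_{\rm ISCO}(f)$, so $a_{\rm fin}=|f|$. This equals $|F|$ whenever $F$ lies in $[t_z,1]$.

*(iii) It reproduces Eq. (18) at every tilt.* Fix $0<a_1<1$ and let $q\to0$. Then $\boldsymbol a_0=\boldsymbol a_1+O(q^2)$ and

$$
f-a_{0z}=q\,(L_{\rm ISCO}-2a_{1z}E_{\rm ISCO})+O(q^2).
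$$

By Eq. (1), the coefficient of $q$ is positive, and it is at least $2\sqrt3$ when $a_{1z}\le0$. Hence the restrictions on $f$ and $\varsigma$ are inactive for small $q$. The same coefficient is $\partial a_\lambda/\partial m$ at $m=0$ for parallel growth, so $m_0=q+O(q^2)$.

Because $\kappa=O(q)$, the spin $\boldsymbol a_2$ changes $\boldsymbol a_0$, $f$ and $m_0$ only at $O(q^3)$. Expanding $\Phi$ now gives the explicit terms of Eq. (18). The remainder is $O(q^2)$ and depends on $\boldsymbol a_2$ only at $O(q^3)$.

These gains need not cost accuracy at comparable masses. Suppose a continuous precessing model $\mathcal G\in[0,1]$ is preferred for $q\ge q_0$. Add to Eq. (21) the term $\kappa^2(\mathcal G-a_{\rm fin})$, with the difference evaluated at mass ratio $\max(q,q_0)$ and spins $(\boldsymbol a_1,\kappa\boldsymbol a_2)$, and restrict the sum to $[0,1]$. The result equals $\mathcal G$ for $q\ge q_0$. The added term is $O(q^2)$ and its dependence on $\boldsymbol a_2$ is $o(q^2)$, so both exact terms of Eq. (18) survive.

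**Comparison with earlier formulae.** In place of $A$, HBR (before their small angle adjustment) and Boschini et al. (2023, their Eq. 7) have

$$
A_{\rm HBR}=\left[L+2a_1(1-E)\cos\beta\right]\cos\beta-2a_1,\qquad A_{\rm B}=L\cos\beta-2a_1E,
$$

with $L$ and $E$ taken at the ISCO of spin $a_1\cos\beta$. For $a_1\to1$ and $\sin\beta=1/3$, that ISCO has $r=2$, $E=\sqrt{2/3}$ and $L=10/(3\sqrt3)$. Thus

$$
A_{\rm HBR}=\tfrac29\left(2\sqrt{2/3}-1\right),\qquad A_{\rm B}=\tfrac29\sqrt{2/3}.
$$

Both are positive, whereas Eq. (15) gives zero. Both prescriptions therefore violate the Kerr bound at first order in $q$. Capping them at 1 does not remove the error for $a_1$ just below 1.

For $a_1=0$ and parallel spins, the coefficient of $q^2a_2$ is $1-2\sqrt2\,\xi/3$ in HBR, with $\xi$ their effective-spin parameter. In Islam et al. (2026, their Eqs. 18, 21 and 27) it is $1-2\upsilon_0$, with $\upsilon_0=0.209$. Table 1 collects these values.

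| Model | Coefficient of $q$ ($a_1\to1$, $\sin\beta=1/3$) | Coefficient of $q^2a_2$ ($a_1=0$, parallel) |
|---|---|---|
| Exact, and Eq. (21) | $0$ | $\sqrt2/3\approx0.471$ |
| HBR (three coefficient sets) | $0.141$ | $0.553$–$0.608$ |
| Boschini et al. (2023), EMRL | $0.181$ | $0$ |
| Islam et al. (2026), parallel-spin fit | not applicable | $0.582$ |

*Table 1. Small-mass-ratio coefficients of the final spin, obtained by expanding the published formulae.*

Equations (18) and (21) take the spins at the end of the inspiral. Data given at a larger separation must first be evolved, because the tilt drifts and horizon absorption changes $a_1$ at $O(q)$ (Kesden et al. 2010). For the direction of the final spin we add nothing to HBR, who take it along the initial total angular momentum.

## 3. Conclusion

A scaling symmetry of the Kerr radial potential extends Bardeen's growth law to every tilt. The spin of the lighter BH enters the final spin, at leading order, as a rescaling of its mass. Together these facts give a formula for generic binaries that retains a parallel-spin calibration, respects the Kerr bound, and has the exact $O(q)$ term and the exact leading secondary-spin term. It requires one bisection and is otherwise algebraic.

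The improvement over current models is established at small mass ratio. We have not shown a smaller error for precessing binaries of comparable masses, where $k$ remains to be calibrated. The $O(q^{9/5})$ transition term and the $O(q^2)$ self-force term are also not included exactly.
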